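\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lem}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[proposition]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\L}{\mathcal{L}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Invariant measure and the optimal similarity ratio]
{Invariant measure of rotational beta expansion and the optimal similarity ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an expanding similitude of $\R^m$ with ratio $\beta$, reduced modulo a lattice. For $m\ge 3$ we show that, under a covering condition on inverse images, the inequality $\beta\ge m$ forces the absolutely continuous invariant measure to be unique, exact and equivalent to the Lebesgue measure. The bound $m$ is best possible for every $m\ge 3$. It replaces the bound $m+1$ of Akiyama and Caalim. Our covering condition is finer than theirs by a factor asymptotic to $m$, and we prove that such a factor is necessary: with the original condition, their theorem fails for every $m\ge 4$.
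\end{abstract}

\maketitle

\section{Introduction}

Take a real number $\beta>1$, a matrix $M\in O(m)$, a vector $\xi\in\R^m$ and a basis $\eta_1,\dots,\eta_m$ of a lattice $\L\subset\R^m$. The translates by $\L$ of the parallelepiped
$$
\X=\xi+[0,1)\eta_1+\dots+[0,1)\eta_m
$$
tile $\R^m$. So for each $z\in\X$ exactly one digit $d(z)\in\L$ makes
$$
T(z)=\beta Mz-d(z)
$$
a point of $\X$. This map is the {\it rotational beta transformation} of Akiyama and Caalim \cite{AC1,AC2}. Its orbits produce the expansions $z=\sum_{i\ge1}(\beta M)^{-i}d(T^{i-1}(z))$. We abbreviate `absolutely continuous invariant probability measure' to ACIM.

For the classical beta transformation, the ACIM is unique and equivalent to the Lebesgue measure by R\'enyi \cite{Renyi}, and its density was found by Parry \cite{Parry}. For negative bases \cite{IS,LS} and for the symmetric expansion \cite{AS}, the support may have gaps when $\beta<2$. In higher dimensions an ACIM always exists, because Tsujii \cite{Tsujii} proved this for every expanding map that is affine on each of finitely many polyhedral pieces (see also \cite{Saussol}). The question is how large $\beta$ must be for the ACIM to be unique and equivalent to the Lebesgue measure. Bounds for $m=2$ were given in \cite{AC1}. The closest earlier work is \cite{AC2}, which treats all $m$ by means of Bang's solution \cite{Bang} of Tarski's plank problem.

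Let $w(\X)$ be the {\it width} of $\X$, which is the least distance between two opposite facets. Let $r(P)=\sup_{x\in\R^m}\inf_{y\in P}\|x-y\|$ be the {\it covering radius} of $P\subset\R^m$. Theorem 1.1 of \cite{AC2} asserts uniqueness and equivalence when $\beta\ge m+1$ and the following property holds.
\begin{itemize}
\item[(S)] Each $z\in\X$ satisfies $2r(T^{-n}(z)+\L)\le\beta w(\X)$ for some $n\ge0$.
\end{itemize}
We shall see in Theorem \ref{Coarse} that the scale in (S) is too coarse, and has to be divided by about $m$. For $m\ge3$ put
$$
\theta=1-\frac{\sqrt m}{m-1}>0,\qquad
\kappa=\begin{cases} m&\text{if }\beta\ge m+1,\\ m/\theta&\text{if }\beta<m+1.\end{cases}
$$
Note that $m/\theta=m+\sqrt m+O(1)$. Our covering condition is the following.
\begin{itemize}
\item[(S$^*$)] Almost every $z\in\X$ satisfies $2r(T^{-n}(z)+\L)\le\beta w(\X)/\kappa$ for some $n\ge0$.
\end{itemize}

\begin{theorem}\label{Main}
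Let $m\ge3$ and $\beta\ge m$. If {\rm (S$^*$)} holds, then $T$ has exactly one ACIM. It is equivalent to the Lebesgue measure on $\X$, and $T$ is exact with respect to it.
\end{theorem}

The proof keeps the idea of \cite{AC2} of weighing the expansion against the loss caused by $m$ cutting hyperplanes. For a ball this loss can be arbitrarily close to $m+1$. We replace the ball by a convex body adapted to $M$ and $\X$, which is found by a determinant identity and Brouwer's fixed point theorem.

\begin{rem}
The property (S$^*$) is also necessary for the conclusion. Indeed, suppose that $T$ is exact for an ACIM equivalent to the Lebesgue measure. For a ball $\Omega\subset\X$ the sets $T^{-n}(T^n\Omega)$ increase to a tail set, so the volume of $T^n\Omega$ tends to that of $\X$. Applying this to a finite family of small balls spread over $\X$ gives (S$^*$).
\end{rem}

The bound $m$ cannot be lowered in any dimension $m\ge3$. Let $\lambda_m\in(m-1,m)$ be the positive root of $x^{m-1}=(m-1)(x^{m-2}+\dots+x+1)$.

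\begin{theorem}\label{Sharp}
Let $m\ge3$ and $\lambda_m<\beta<m$. There is a rotational beta transformation in $\R^m$ with ratio $\beta$ which satisfies {\rm (S$^*$)} and has no ACIM equivalent to the Lebesgue measure.
\end{theorem}

The last result shows that (S$^*$) cannot be replaced by (S) in Theorem \ref{Main} for any $m\ge 3$, and that the divisor $\kappa$ is asymptotically optimal.

\begin{theorem}\label{Coarse}
In each of the following cases there is a rotational beta transformation in $\R^m$ with ratio $\beta$ which satisfies {\rm (S)} and has no ACIM equivalent to the Lebesgue measure.
\begin{itemize}
\item[(i)] $m\ge3$, and $\beta<2m-2$ is sufficiently close to $2m-2$.
\item[(ii)] $m\ge5$, and $\beta$ is sufficiently large.
\end{itemize}
In case {\rm (ii)} one can arrange that, for some $n$ and all $z\in\X$,
$$
2r(T^{-n}(z)+\L)\le\frac{\beta w(\X)}{\max\{1,\,m-3\sqrt m\}}.
$$
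\end{theorem}

\begin{rem}
Since $2m-2>m+1$ for $m\ge4$, Theorem 1.1 of \cite{AC2} does not hold as stated in these dimensions. Its proof uses that a ball avoiding $T^{-n}(z)+\L$ cannot meet two parallel boundary hyperplanes of the tiling. But (S) allows such a ball to have diameter $\beta w(\X)$, and none of its intersections with the tiles need contain a ball of diameter $w(\X)$. The step is valid if $2r(T^{-n}(z)+\L)\le w(\X)$. For $\beta\ge m+1$ this inequality implies the one in (S$^*$), so for $m\ge 3$ Theorem \ref{Main} contains the statement repaired in this way.
\end{rem}

\begin{rem}
In the plane the value $\beta=m$ is not enough, even with a condition much finer than (S). After a translation, the map
$$
(x,y)\mapsto\left(\tfrac12-2y \bmod 5,\ \ 2x-\tfrac12\bmod 3\right)
$$
of $[0,5)\times[0,3)$ is a rotational beta transformation with $\beta=2$. It sends the square $[-\frac12,\frac12]^2$, taken modulo $\L=5\Z\times3\Z$, into itself. So it has no ergodic ACIM equivalent to the Lebesgue measure. On the other hand, in either coordinate the image of an arc of length $\ell>1$ contains an arc of length $2\ell-1$ or the whole circle. Hence some iterate maps every disc of diameter $3/2$ onto $\X$, and $2r(T^{-n}(z)+\L)\le w(\X)/2$ for all $z$.

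We leave two questions open: whether every $\beta>2$ works in the plane under a condition of this kind, and whether one may take $\kappa=m$ also for $m\le\beta<m+1$.
\end{rem}

\section{Bang's lemma and periodic families of strips}

We write $A=\beta M$ and $w=w(\X)$, and identify $\X$ with $\R^m/\L$ when convenient. The Lebesgue measure is $|\cdot|$, the closed unit ball is $B$, and $h_K(\nu)=\max_{x\in K}\langle\nu,x\rangle$ is the support function of a compact set $K$.

Let $\nu_1,\dots,\nu_m$ be unit normals of the $m$ pairs of facets of $\X$. They are linearly independent. The boundaries of the tiles $\X+d$ make up $m$ families of hyperplanes $\{x\mid\langle\nu_i,x\rangle\in\Lambda_i\}$, where $\Lambda_i\subset\R$ is an arithmetic progression of difference $w_i\ge w$. We call these hyperplanes {\it walls}, and the interiors of the tiles {\it cells}.

The first lemma is the combinatorial core of Bang's proof \cite{Bang}; see also Ball \cite{Ball}. We recall the argument.

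\begin{lem}[Bang]\label{BangLem}
Let $G$ be a symmetric positive definite matrix. For $i=1,\dots,k$ let $n_i\in\R^m$, $t_i>0$, $c_i\in\R$ and $v_i=t_iGn_i$. For every $x\in\R^m$ there are signs $\varepsilon_i=\pm1$ such that $y=x+\sum_i\varepsilon_iv_i$ satisfies
$$
\varepsilon_i(\langle n_i,y\rangle-c_i)\ge\langle n_i,v_i\rangle\qquad(i=1,\dots,k).
$$
\end{lem}

\begin{proof}
The matrix $(t_i\langle n_i,v_j\rangle)$ is symmetric. Choose the signs to maximize
$$
\sum_i\varepsilon_it_i(\langle n_i,x\rangle-c_i)+\sum_{i<j}\varepsilon_i\varepsilon_jt_i\langle n_i,v_j\rangle .
$$
The terms containing $\varepsilon_i$ add up to $t_i\varepsilon_i(\langle n_i,y\rangle-c_i)-t_i\langle n_i,v_i\rangle$. This is nonnegative, since otherwise reversing $\varepsilon_i$ would increase the sum.
\end{proof}

Let $C\supset B$ be a compact convex set with $C=-C$. Let $Z=\sum_{i=1}^m[-v_i,v_i]$, where $v_i=t_iG\nu_i$ with $t_i>0$ and $G$ symmetric positive definite. We say that the pair $(C,Z)$ is {\it adapted} if
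\begin{itemize}
\item[(A1)] $h_C(\nu_i)<\langle\nu_i,v_i\rangle$ for all $i$,
\item[(A2)] $C+Z\subset\Int(AC)$,
\item[(A3)] $\Delta:=\max_ih_Z(\nu_i)<\kappa$.
\end{itemize}
The next lemma says that, under (A1), a copy of $C$ can be moved off the walls by a vector of $Z$. Observe that $\langle\nu_i,v_i\rangle\le\Delta$.

\begin{lem}\label{Cut}
Assume {\rm (A1)}, and put $\rho_0=w/(2\Delta)$ and $c_0=6m\Delta/w$.
\begin{itemize}
\item[(1)] If $0<\rho\le\rho_0$ and $x\in\R^m$, there is $y\in x+\rho Z$ such that $y+\rho C$ lies in a cell.
\item[(2)] If $\rho>0$ and $E\subset\R^m$ is bounded and open, then the points $y\in E+\rho Z$ for which $y+\rho C$ lies in a cell form a set of measure at least $(1-c_0\rho)|E|$.
\end{itemize}
\end{lem}

\begin{proof}
(1) For $y\in x+\rho Z$, the value $\langle\nu_i,y\rangle$ ranges over an interval of length at most $w_i$. We must avoid the points of this interval at distance at most $\rho h_C(\nu_i)<w_i/2$ from $\Lambda_i$. They form at most two closed intervals, of total length at most $2\rho h_C(\nu_i)$. By (A1) they are covered by two open intervals of lengths $2\alpha_i\rho\langle\nu_i,v_i\rangle$ and $2(1-\alpha_i)\rho\langle\nu_i,v_i\rangle$, with $0<\alpha_i<1$. Apply Lemma \ref{BangLem} with $k=2m$. Each $\nu_i$ is used twice, with the weights $\alpha_i\rho t_i$ and $(1-\alpha_i)\rho t_i$ and with the midpoints of the two intervals as constants. The resulting point $y\in x+\rho Z$ is as required.

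(2) We may assume $c_0\rho<1$, so that $\rho\Delta<w/3$. By averaging, for each $i$ there is $\tau_i\in[w_i/3,2w_i/3]$ such that the $x\in E$ with $\langle\nu_i,x\rangle$ at distance at most $\rho\Delta$ from $\Lambda_i+\tau_i$ have measure at most $6\rho\Delta|E|/w$. Discard these points for all $i$. The remaining set $E'$ has measure at least $(1-c_0\rho)|E|$.

The hyperplanes $\langle\nu_i,x\rangle\in\Lambda_i+\tau_i$ cut $\R^m$ into open parallelepipeds $\Pi$. Each $\Pi$ meets exactly one wall of each family, and the other walls are at distance at least $w/3$ from it. For $x\in E'\cap\Pi$, apply Lemma \ref{BangLem} to these $m$ walls and the vectors $\rho v_i$, taking the first admissible sign vector in some fixed order. The resulting point $y\in x+\rho Z$ stays in $\Pi$, and $y+\rho C$ meets no wall. Moreover $y$ determines $\Pi$, and its position relative to the $m$ walls determines the signs. So $x\mapsto y$ is an injective piecewise translation, and the image of $E'$ has measure $|E'|$.
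\end{proof}

\section{A convex body adapted to the expansion}

This section contains the main step towards Theorem \ref{Main}. The matrix $\Gamma$ below is an observability Gramian. The idea of sharing a total cost, fixed by a determinant, among several channels comes from the control of linear systems under communication constraints; see for instance \cite{CWQ}. No result of that theory is needed.

\begin{proposition}\label{Body}
If $m\ge3$ and $\beta\ge m$, then an adapted pair exists.
\end{proposition}

\begin{proof}
It suffices to obtain (A1) with $\le$ in place of $<$, because we can then multiply $G$ by a number slightly larger than $1$.

If $\beta\ge m+1$, take $C=B$, $G=I$ and $t_i=1$. The $\nu_i$ are not parallel, so $Z\subset\Int(mB)$, and we are done. Assume from now on that $m\le\beta<m+1$.

\smallskip
{\it Step 1. The weights.}
Let $\chi=\max_{i\ne j}|\langle\nu_i,\nu_j\rangle|<1$. Since $m-1>1$, we can choose $\sigma\in(m-1,m)$ so close to $m-1$ that
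$$
r_0:=\sqrt{\chi\sigma^2+(1-\chi)\sigma}<m-1 .
$$
On the simplex $\Sigma=\{t\in[0,\infty)^m\mid\sum_it_i=\sigma\}$ define $Q(t)=\sum_it_i(1-t_i)$. Using $t_i(1-t_i)\le t_i$ for one index, and $t_j(1-t_j)\le1-t_j$ for the others, we get
\begin{equation}\label{Qbound}
Q(t)\le2t_i-(\sigma-m+1)\qquad(i=1,\dots,m).
\end{equation}
In particular all $t_i$ are positive on the compact set $\{Q\ge0\}$.

\smallskip
{\it Step 2. A determinant identity.}
Suppose that all $t_i$ are positive. Let $U$ be the invertible matrix with rows $t_i\nu_i^{\top}$, and put
$$
W=U^{\top}U,\qquad \Gamma=\sum_{l\ge1}\beta^{-l}M^lWM^{-l},\qquad H_l=UM^{-l}\Gamma^{-1}U^{\top}.
$$
The matrices $\Gamma$ and $H:=H_0$ are symmetric positive definite. From $\beta M^{-1}\Gamma M=\Gamma+W$ we obtain
$$
\det(I+H)=\det(I+\Gamma^{-1}W)=\beta^m .
$$
The inequality of arithmetic and geometric means therefore gives
\begin{equation}\label{Trace}
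\tr H\ge m(\beta-1).
\end{equation}
For the Frobenius norm we have
$$
\sum_{l\ge1}\beta^{-l}\|H_l\|_F^2=\sum_{l\ge1}\beta^{-l}\tr\left(U\Gamma^{-1}M^lWM^{-l}\Gamma^{-1}U^{\top}\right)=\tr H .
$$
By the Cauchy--Schwarz inequality, \eqref{Trace} and $\beta\ge m$, it follows that
\begin{equation}\label{Cost}
\sum_{l\ge1}\beta^{-l}\sum_{i,j}|(H_l)_{ij}|\le m\sqrt{\frac{\tr H}{\beta-1}}\le\frac{\sqrt m}{\beta-1}\tr H\le(1-\theta)\tr H .
\end{equation}

\smallskip
{\it Step 3. A fixed point.}
For $t\in\Sigma$ with $Q(t)>0$ put
$$
\omega=\frac{Q(t)}{\theta\tr H},\qquad u_j=\omega t_j\Gamma^{-1}\nu_j,
$$
so that $t_i\langle\nu_i,M^{-l}u_j\rangle=\omega(H_l)_{ij}$. If $Q(t)\le0$, put $u_j=0$. By \eqref{Qbound} the $u_j$ are continuous on $\Sigma$. Define compact convex sets
$$
Z'=\sum_j[-u_j,u_j],\qquad D=\sum_{l\ge1}A^{-l}Z',
$$
and continuous functions
$$
s_i(t)=t_i+\langle\nu_i,u_i\rangle-1-h_D(\nu_i).
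$$
We claim that
\begin{equation}\label{Walras}
\sum_it_is_i(t)\ge0\qquad(t\in\Sigma).
\end{equation}
If $Q(t)\le0$, the sum equals $-Q(t)$. If $Q(t)>0$, then $\sum_it_i\langle\nu_i,u_i\rangle=\omega\tr H$, and $\sum_it_ih_D(\nu_i)$ is $\omega$ times the left side of \eqref{Cost}. So the sum is at least $-Q(t)+\theta\omega\tr H=0$. This proves the claim.

Write $s_i^-=\max\{0,-s_i\}$. By Brouwer's theorem the map
$$
t\mapsto\left(\frac{\sigma(t_i+s_i^-(t))}{\sigma+\sum_js_j^-(t)}\right)_{i=1}^m
$$
of $\Sigma$ has a fixed point $t$, which we keep from now on. It satisfies $\sigma s_i^-=t_i\sum_js_j^-$. If $\sum_js_j^->0$, then $s_i<0$ whenever $t_i>0$, contrary to \eqref{Walras}. Hence $s_i(t)\ge0$ for all $i$. If $Q(t)\le0$, this would mean $t_i\ge1$ for all $i$, contrary to $\sigma<m$. So $Q(t)>0$.

\smallskip
{\it Step 4. The pair.}
Set $C=B+D$ and $G=I+\omega\Gamma^{-1}$. Then $v_i=t_i\nu_i+u_i$, and $s_i(t)\ge0$ says precisely that $h_C(\nu_i)\le\langle\nu_i,v_i\rangle$.

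Since $Q(t)>0$ we have $\sum_it_i^2<\sigma$. Hence for any choice of signs
$$
\Big\|\sum_i\varepsilon_it_i\nu_i\Big\|^2\le\chi\sigma^2+(1-\chi)\sum_it_i^2\le r_0^2,
$$
and so $Z\subset r_0B+Z'$. As $AD=Z'+D$ and $1+r_0<m\le\beta$, we get
$$
C+Z\subset(1+r_0)B+AD\subset\Int(AC),
$$
which is (A2).

Every $p\in\R^m$ satisfies
$$
|p_i|\sum_j|p_j|\le p_i^2+|p_i|\sqrt{(m-1)(\|p\|^2-p_i^2)}\le\frac{1+\sqrt m}2\|p\|^2 .
$$
Writing $H$ as a sum of matrices $pp^{\top}$, we deduce $\sum_j|H_{ij}|\le\frac12(1+\sqrt m)\tr H$. Together with \eqref{Qbound} this yields
$$
h_Z(\nu_i)\le r_0+\frac{\omega}{t_i}\sum_j|H_{ij}|\le r_0+\frac{(1+\sqrt m)Q(t)}{2\theta t_i}<m-1+\frac{1+\sqrt m}{\theta}=\frac m\theta ,
$$
which is (A3).
\end{proof}

\section{Proof of Theorem \ref{Main}}

Fix an adapted pair $(C,Z)$. By (A2) there is $\gamma>1$ with
\begin{equation}\label{Grow}
\gamma(C+Z)\subset AC .
\end{equation}
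We first show that
\begin{equation}\label{Open}
\lim_{n\to\infty}|T^n\Omega|=|\X|\qquad\text{for every open ball }\Omega\subset\X .
\end{equation}
Suppose that $x+\rho C\subset\Int\X$ with $\rho\le\rho_0$, and let $\rho'=\min\{\gamma\rho,\rho_0\}$. Modulo $\L$, the image of $x+\rho C$ is $Ax+\rho AC$, which contains $Ax+\rho'(C+Z)$. By Lemma \ref{Cut} (1), this image contains a translate of $\rho'C$ lying in $\Int\X$. Start with a small copy of $C$ in $\Omega$ and iterate. We find $n_1$ such that $T^p\Omega+\L$ contains a translate of $\rho_0AC$ for every $p\ge n_1$. It then contains a ball of diameter
$$
2\beta\rho_0=\beta w/\Delta>\beta w/\kappa .
$$
If $z$ and $n$ are as in (S$^*$), this ball meets $T^{-n}(z)+\L$. Thus $z\in T^{p+n}\Omega$ for all $p\ge n_1$, and \eqref{Open} follows.

Next we pass from balls to sets of positive measure. A {\it cylinder} of level $n$ is a nonempty set obtained by prescribing the first $n$ digits of $x$ and requiring $x,T(x),\dots,T^n(x)\in\Int\X$. The cylinders of level $n$ are open, they partition $\X$ up to a null set, and $T^n$ is a similitude of ratio $\beta^n$ on each of them. Put
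$$
V_n(\rho)=\beta^{-mn}\sum_P\big|\{x\mid x+\rho C\subset T^nP\}\big|,
$$
where $P$ runs over the cylinders of level $n$. For such a $P$, let
$$
E_P=A\{x\mid x+(\rho/\gamma)C\subset T^nP\}.
$$
By \eqref{Grow} we have $E_P+\rho Z+\rho C\subset A(T^nP)$. The images under $T^{n+1}$ of the cylinders of level $n+1$ in $P$ are, up to lattice translations, the nonempty intersections of $A(T^nP)$ with the cells. So Lemma \ref{Cut} (2) gives
$$
V_{n+1}(\rho)\ge(1-c_0\rho)V_n(\rho/\gamma)\ge V_n(\rho/\gamma)-c_0\rho|\X| .
$$
Since $V_0(\rho\gamma^{-n})\to|\X|$, we obtain
\begin{equation}\label{Thick}
\liminf_{n\to\infty}V_n(\rho)\ge\Big(1-\frac{c_0\gamma\rho}{\gamma-1}\Big)|\X| .
\end{equation}

Let $E\subset\X$ be a Borel set with $|E|>0$. Fix a small $\rho$, and call a cylinder $P$ of level $n$ {\it thick} if $T^nP$ contains a ball of radius $\rho$. By \eqref{Thick}, for all large $n$ the thick cylinders of level $n$ cover at least half of $E$. By the martingale convergence theorem, the density of $E$ in the cylinder of level $n$ around $x$ tends to $1$ for almost every $x\in E$. Hence there are thick cylinders $P_n$ of level $n$ with $|P_n\setminus E|/|P_n|\to0$, and then $|T^nP_n\setminus T^nE|\to0$. Along a subsequence, the sets $T^nP_n$ contain one and the same open ball $\Omega$. For each fixed $p$ we have, along this subsequence,
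$$
|T^p\Omega\setminus T^{n+p}E|\le\beta^{mp}|\Omega\setminus T^nE|\to0 .
$$
In view of \eqref{Open}, we conclude that
\begin{equation}\label{Full}
\sup_n|T^nE|=|\X| .
\end{equation}

An ACIM exists by the theorem of Tsujii \cite{Tsujii} quoted in the introduction. Let $\mu$ be any ACIM, and let $E$ be the set where its density is positive. Invariance gives $TE\subset E$ up to a null set, so $|E|=|\X|$ by \eqref{Full}. Thus $\mu$ is equivalent to the Lebesgue measure. Exactness follows as in Rokhlin's criterion \cite{Rokhlin}. If $E$ is a tail set of positive measure, then $E=T^{-n}(T^nE)$ and $\mu(E)=\mu(T^nE)$ for all $n$, whence $\mu(E)=1$ by \eqref{Full}. Finally, any two ACIM's are ergodic and equivalent to each other, so they coincide. \qed

\section{Pisot numbers and invariant tubes}

We now prepare one construction that gives all the examples of Theorems \ref{Sharp} and \ref{Coarse}. Let $k=m-1\ge2$. We write $f\cdot a=\sum_if_ia_i$, and apply the integer part $\lfloor\cdot\rfloor$ and the fractional part $\{\cdot\}$ to vectors coordinatewise. Given $\beta>2$, $a\in(0,1]^k$ and $f\in(0,\infty)^k$, define
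$$
\lambda=\beta-f\cdot a,\qquad\psi_x(s)=\beta s-f\cdot\lfloor x+sa\rfloor\qquad(x\in\R^k,\ s\in\R).
$$
The function $\psi_x$ has slope $\beta$, and for each $i$ it drops by $f_i$ at the points of a progression of difference $1/a_i$. Hence, for $\ell>0$,
\begin{equation}\label{Rise}
\psi_x(\ell)-\psi_x(0)\ge\beta\ell-\sum_if_i\lceil a_i\ell\rceil\ge\lambda\ell-\sum_if_i .
\end{equation}
Also, if $|u_i|\le\varepsilon a_i$ for all $i$, then
\begin{equation}\label{Sandwich}
\psi_x(s+\varepsilon)-\beta\varepsilon\le\beta s-f\cdot\lfloor x+sa+u\rfloor\le\psi_x(s-\varepsilon)+\beta\varepsilon .
\end{equation}

\begin{proposition}\label{Tube}
Suppose that $\lambda$ is a Pisot number of degree $k$, and that there are $\ell_0,\delta>0$ for which the following hold.
\begin{itemize}
\item[(a)] For some $p\in\R^k$ and some bounded open interval $J$, we have $\sup_J\psi_p-\inf_J\psi_p<|J|$.
\item[(b)] For all $x\in\R^k$ and $\ell\ge\ell_0$, there are $0\le s_0<s_1\le\ell$ with $\psi_x(s_1)-\psi_x(s_0)\ge\ell+\delta$.
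\end{itemize}
Then for every $c>\ell_0$ there is a rotational beta transformation in $\R^m$ with ratio $\beta$ which has no ACIM equivalent to the Lebesgue measure, and which satisfies $2r(T^{-n}(z)+\L)\le c\,w(\X)$ for some $n$ and all $z\in\X$.
\end{proposition}

\begin{proof}
{\it Step 1. Making $a$ an eigenvector.}
The vector $a^0=(1,\lambda,\dots,\lambda^{k-1})$ is an eigenvector of the companion matrix of $\lambda$, and its coordinates are rationally independent. For nonzero $q\in\Z^k$ choose a nonzero $q'\in\Z^k$ with $q'\cdot q=0$. The matrix $I+nq\,q'^{\top}\in SL_k(\Z)$ sends $a^0$ to $a^0+n(q'\cdot a^0)q$. Letting $n\to\infty$, we see that the real multiples of the vectors in $SL_k(\Z)a^0$ are dense in $\R^k$.

Replace $a$ by a nearby vector of this kind in $(0,1)^k$, and rescale $f$ so that $f\cdot a$ is unchanged. If the change is small enough, (a) and (b) persist with a slightly smaller $J$ and with $\delta$ halved. Indeed, for large $\ell$ condition (b) follows from \eqref{Rise}. For $x$ and $s$ in bounded sets, \eqref{Sandwich} shows that the new $\psi_x(s)$ lies between the old $\psi_x(s+\varepsilon)-o(1)$ and $\psi_x(s-\varepsilon)+o(1)$, where $\varepsilon=o(1)$ as the change tends to zero. In (b) we may assume $x\in[0,1)^k$. So it is enough to move $s_0$, $s_1$ and the ends of $J$ inwards by $\varepsilon$.

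Thus we may assume that $a\in(0,1)^k$ has rationally independent coordinates, and that $Na=\lambda a$ for an integer matrix $N$ whose eigenvalues are the conjugates of $\lambda$. Put $A_0=N+af^{\top}$. Then $A_0a=\beta a$, and $A_0$ agrees with $N$ on $\R^k/\R a$. Therefore $\R^k=\R a\oplus F$, where $A_0F=F$ and the eigenvalues of $A_0|_F$ are distinct and of modulus less than $1$.

By (a), after replacing $J$ by a slightly smaller compact interval, there is $b_0\in\R$ such that for all small $\varepsilon>0$
\begin{equation}\label{Trap}
\psi_p\big(J+[-\varepsilon,\varepsilon]\big)+b_0+[-\beta\varepsilon,\beta\varepsilon]\subset J .
\end{equation}
Set $b=p-A_0p+b_0a$.

\smallskip
{\it Step 2. The transformation.}
Write $\R^m=\R^k\oplus\R e$, where $e$ is the last standard basis vector, and take $\L=\Z^m$. We define an inner product on $\R^m$ depending on a large parameter $R$. An orthonormal basis for it brings us back to the setting of the introduction.

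Choose a linear form $\varphi$ on $F$ which vanishes on no complex eigenvector of $A_0|_F$. Then
$$
\|u\|^2=R^2\sum_{j\ge0}\beta^{-2j}\varphi(A_0^ju)^2\qquad(u\in F)
$$
is positive definite, and $\|A_0u\|^2+\beta^2R^2\varphi(u)^2=\beta^2\|u\|^2$. Declare $a$ and $e$ to be unit vectors, and $\R a$, $F$, $\R e$ to be mutually orthogonal. Put $V=F\oplus\R e$, and define
$$
Aa=\beta a,\qquad Au=A_0u+\beta R\varphi(u)e\quad(u\in F).
$$
Let $Ae$ be a vector of $V$ of length $\beta$ orthogonal to $AF$. Then $A=\beta M$ with $M$ orthogonal. Denote by $v$ the $F$-component of $Ae$, so that $\|v\|\le\beta$.

For $x\in\R^k$ and $y\in[0,1)$ define
\begin{equation}\label{DefT}
T(x+ye)=A\big(\{x\}+(y-\tfrac12)e\big)+b\pmod{\Z^m}.
\end{equation}
Translation by $\xi=(A-I)^{-1}(b-\frac12Ae)$ conjugates this map to the rotational beta transformation of $\xi+[0,1)^m$. So we may work with \eqref{DefT} and $\X=[0,1)^m$. The last coordinate function has norm $1$, and for $i\le k$ the $i$-th one has norm $(a_i^2+O(R^{-2}))^{1/2}$. Hence $w(\X)=1$ for large $R$.

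Choose, independently of $R$, a bounded open convex neighborhood $F_1=-F_1$ of $0$ in $F$ such that $A_0\overline{F_1}\subset F_1$ and $|u_i|\le a_i$ on $F_1$. Write $F_\varepsilon=\varepsilon F_1$. Below $\varepsilon$ is small, subject to conditions that do not involve $R$. Once it is fixed, we take $R$ so large that $w(\X)=1$, that $F_\varepsilon$ contains all $u\in F$ with $\|u\|\le c$, and that
\begin{equation}\label{Contract}
A_0F_\varepsilon+[-\tfrac12,\tfrac12]v\subset F_\varepsilon .
\end{equation}

\smallskip
{\it Step 3. An invariant tube.}
For $u\in F$ and $y\in[0,1)$, the image of $p+sa+u+ye$ is, modulo $\Z^m+\R e$,
$$
p+\big(\beta s-f\cdot\lfloor p+sa+u\rfloor+b_0\big)a+A_0u+(y-\tfrac12)v .
$$
By \eqref{Sandwich}, \eqref{Trap} and \eqref{Contract}, the set
$$
Y=p+Ja+F_\varepsilon+\R e\pmod{\Z^m}
$$
satisfies $TY\subset Y$. It has positive measure. The line $p+\R a$ injects into $\R^k/\Z^k$. So for small $\varepsilon$, the set $Y$ is disjoint from the analogous tube over a fixed compact interval of length $c$ disjoint from $J$. Hence some open ball of diameter $c$ misses $Y$.

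\smallskip
{\it Step 4. Long segments grow.}
Put $g(x)=A_0\{x\}+b$ for $x\in\R^k$. Then
$$
g(x+sa)\equiv A_0x+b+\psi_x(s)a\pmod{\Z^k}.
$$
Call $x$ {\it safe} if $\lfloor\cdot\rfloor$ is constant on $x+[-\varepsilon,\varepsilon]a$. It is then constant on $x+F_\varepsilon$. We claim that for small $\varepsilon$ and all $\ell\ge\ell_0$, the $g$-images of the safe points of any segment $x+[0,\ell]a$ cover, modulo $\Z^k$, a segment parallel to $a$ of length $\ell+\delta/2$.

Let $K\subset\R$ be the closed set of points at distance at least $2\varepsilon$ from all jumps of $\psi_x$. For $s\in K$ the point $x+sa$ is safe. Two jumps from the same progression are more than $1$ apart. So for small $\varepsilon$, each gap of $K$ contains at most $k$ jumps and has length at most $4k\varepsilon$. If also $4k\varepsilon\beta<\min_if_i$, then $\psi_x$ is smaller at the right end of each gap than at its left end. Take $s_0,s_1$ from (b) and move them inwards into $K$. If $8k\varepsilon\beta\le\delta/2$, we still have $s_0<s_1$ and $\psi_x(s_1)-\psi_x(s_0)\ge\ell+\delta/2$.

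Given $\zeta\in[\psi_x(s_0),\psi_x(s_1)]$, let $s$ be the least point of $K\cap[s_0,s_1]$ with $\psi_x(s)\ge\zeta$. If $s>s_0$, it cannot be the right end of a gap, so it is a limit from the left of points of $K$. Since $\psi_x$ is continuous on $K$, we have $\psi_x(s)=\zeta$ in every case. This proves the claim.

\smallskip
{\it Step 5. Discs along a safe orbit.}
By a {\it disc over $x\in\R^k$} we mean an open ball of the affine space $x+V$ that is contained in $x+F_\varepsilon+\R e$. Let $x_{j+1}=g(x_j)$, with $x_0,\dots,x_{n-1}$ safe. We claim that if $n$ exceeds a bound depending only on $\rho$ and $T$, then the image under $T^n$ of any disc of radius $\rho$ over $x_0$ contains
\begin{equation}\label{Fibre}
x_n+\{u\in F\mid\|u\|<\tfrac14\}+\R e\pmod{\Z^m}.
\end{equation}

By shifting the center along $e$ only, we find inside a disc of radius $\rho$ a disc of radius $\min\{\rho,1\}/2$ on which the last coordinate takes no integer value. If $x_j$ is safe, then by \eqref{DefT} and \eqref{Contract} the map $T$ sends such a smaller disc over $x_j$ onto a disc of radius $\beta\min\{\rho,1\}/2$ over $x_{j+1}$. As $\beta>2$, after a bounded number of steps the radius equals $\beta/2>1$, and it keeps this value.

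From then on the smaller discs have radius $1/2$, and the last coordinate of their centers is $1/2$ modulo $1$. By \eqref{DefT}, the $F$-component $u\in F_\varepsilon$ of the center, measured from $x_j$, is therefore replaced by $A_0u$ at each step. After a further bounded number of steps $\|u\|<1/4$. A disc over $x_n$ with such a center and radius greater than $1$ covers \eqref{Fibre}, as claimed.

\smallskip
{\it Step 6. Conclusion.}
Choose $\rho>0$ with $\ell_0^2/4+\rho^2<c^2/4$. An open ball $\Omega$ of diameter $c$ contains a disc of radius $\rho$ over every point of some segment $x+[0,\ell_0]a$. By Step 4, the end points $x_n$ of the safe orbits starting on this segment cover, modulo $\Z^k$, a segment parallel to $a$ of length $\ell_0+n\delta/2$. The line $\R a$ is dense in $\R^k/\Z^k$. So by Step 5 and compactness, there is an $n$, independent of $\Omega$, with $T^n\Omega=\X$. Thus every such ball meets $T^{-n}(z)+\L$, and $2r(T^{-n}(z)+\L)\le c=c\,w(\X)$ for all $z$.

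If some ACIM were equivalent to the Lebesgue measure, then $T^{-n}Y\setminus Y$ would be a null set, because $Y\subset T^{-n}Y$. Take $\Omega$ disjoint from $Y$, as in Step 3. Then $T^n$ would map the null set $\Omega\cap T^{-n}Y$ onto $Y$, which is impossible.
\end{proof}

Our Pisot numbers come from a theorem of Brauer \cite{Brauer}. For integers $k\ge2$ and $h\ge1$, the polynomial $x^k-h(x^{k-1}+\dots+x+1)$ is irreducible, and its positive root $\lambda(k,h)$ is a Pisot number in $(h,h+1)$. This root satisfies $x=h+1-h/x^k$, which shows that $\lambda(k,h)>h+1/2$. We also use the Pisot number $1.3802\ldots$ with minimal polynomial $x^4-x^3-1$ (Siegel \cite{Siegel}).

\section{Proof of Theorem \ref{Sharp}}

Let $k=m-1$ and $\lambda=\lambda_m=\lambda(k,k)$. We apply Proposition \ref{Tube} with
$$
a_i=1,\qquad f_i=\beta t,\qquad\text{where }t=\frac{\beta-\lambda}{k\beta}.
$$
Take $p_i=-it$ for $i=1,\dots,k$, and $J=(0,mt)$. Since $mt<1$, the jumps of $\psi_p$ in $J$ are exactly $t,2t,\dots,kt$. So $\psi_p(s)=\beta t\{s/t\}+\text{const}$ on $J$, and (a) holds because $\beta<m$.

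By \eqref{Rise}, the difference $\psi_x(\ell)-\psi_x(0)-\ell$ is at least $(\beta-1)\ell-(\beta-\lambda)$ for $\ell\le1$, and at least $(\lambda-1)-(\beta-\lambda)>0$ for $\ell\ge1$. Hence (b) holds for every $\ell_0>(\beta-\lambda)/(\beta-1)$.

To take $c=\beta/\kappa=\theta\beta/m$ in Proposition \ref{Tube}, it remains to check that
$$
\frac{\beta-\lambda}{\beta(\beta-1)}<\frac\theta m=\frac{m-1-\sqrt m}{m(m-1)}\qquad(\lambda<\beta<m).
$$
We have $\lambda\ge1+\sqrt m$. Indeed $\lambda_3=1+\sqrt3$, and $\lambda_m>m-1\ge1+\sqrt m$ for $m\ge4$. So at $\beta=m$ the left side does not exceed the right side. The left side is strictly increasing on $(\lambda,m]$, since $1/(\beta-\lambda)>2>1/\beta+1/(\beta-1)$ there. The inequality follows. \qed

\section{Proof of Theorem \ref{Coarse}}

Again let $k=m-1$.

\smallskip
(i) Let $\lambda=\lambda(k,k-1)\in(k-\frac12,k)$ and $2\lambda<\beta<2k$. Put
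$$
f_1=\dots=f_k=\frac\beta2,\qquad a_1=1,\qquad a_2=\dots=a_k=\alpha:=\frac{1-2\lambda/\beta}{k-1}.
$$
Then $\beta-f\cdot a=\lambda$ and $0<\alpha<1/(2k)$. Take $p_1=1/2$, and $p_i=-\alpha(i-1)$ for $i\ge2$. In $J=(0,k)$, the first progression gives the jumps $\frac12,\frac32,\dots,k-\frac12$, and the others give $1,2,\dots,k-1$. So $\psi_p(s)=\frac\beta2\{2s\}+\text{const}$ on $J$, and (a) holds.

Put $\ell_0=2\beta-2k<\beta$. By \eqref{Rise},
$$
\psi_x(\ell_0)-\psi_x(0)\ge\beta\ell_0-\frac\beta2(3k-1),
$$
and the right side tends to $k^2+k$ as $\beta\to2k$. For $\beta$ close to $2k$, this gives (b) in the range $\ell_0\le\ell\le k^2+k-1$. For larger $\ell$ let $n=\lfloor\ell\rfloor$. By \eqref{Rise},
$$
\psi_x(n)-\psi_x(0)\ge\beta n-\frac\beta2\big(n+(k-1)(\alpha n+1)\big)\ge\lambda n-k(k-1).
$$
This exceeds $n+1$ by at least
$$
(\lambda-1)(k^2+k-1)-(k^2-k+1).
$$
The last number is positive: for $k\ge3$ we have $\lambda>2$, and for $k=2$ it equals $5(\sqrt5-1)/2-3>0$. So (b) holds, and Proposition \ref{Tube} with $c=\beta$ proves (i).

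\smallskip
(ii) Let $q$ be an integer with $3\le q<m$, and let $\lambda<2$ be a Pisot number of degree $k$. Both are chosen at the end. Put
$$
j=m-q,\qquad\tau=j\Big(1-\frac\lambda q\Big),\qquad\ell_1=\frac\beta\tau,
$$
so that $k=j+(q-1)$ and $\beta/j+\lambda\ell_1/q=\ell_1$. For a small $\alpha\in(0,\min\{1,1/\ell_1\})$, let $\lambda'=\lambda+\alpha(q-1)\lambda\ell_1/q$ and
$$
(a_i,f_i)=\begin{cases}\big(1,\ (\beta-\lambda')/j\big)&\text{if }i\le j,\\ \big(\alpha,\ \lambda\ell_1/q\big)&\text{if }i>j.\end{cases}
$$
Then $\beta-f\cdot a=\lambda$. Take $p_i=(i-1)/j$ for $i\le j$, and $p_{j+i}=-\alpha i\ell_1/q$ for $1\le i<q$. On $J=(0,\ell_1)$ we have
$$
\psi_p(s)=\frac{\beta-\lambda'}j\{js\}+\frac{\lambda\ell_1}q\Big\{\frac{qs}{\ell_1}\Big\}+(\lambda'-\lambda)s+\text{const}.
$$
As $\alpha\to0$, the oscillation on $J$ is at most $\ell_1-\lambda/j+o(1)$. So (a) holds for small $\alpha$.

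For any $x$, the first $j$ progressions form a $1$-periodic set with $j$ points per period, counted with multiplicity. Hence there is $s_0\in[0,1)$ such that $(s_0,s_0+1/j)$ contains none of these points. For $\ell\ge3$ put $n=\lfloor\ell\rfloor-2$, and let $s_1$ increase to $s_0+n+1/j\le\ell$. The interval $(s_0,s_1]$ contains $nj$ jumps of the first $j$ progressions and at most $(q-1)(\alpha\ell+1)$ others. So the limit of $\psi_x(s_1)-\psi_x(s_0)$ is at least
$$
\lambda'(\ell-3)+\frac\beta j-\frac{\lambda\ell_1}q(q-1)(\alpha\ell+1)=\ell+(\lambda-1)(\ell-\ell_1)-3\lambda' .
$$
For small $\alpha$, condition (b) therefore holds with
$$
\ell_0=\frac\beta\tau+\frac{4\lambda}{\lambda-1}.
$$

If $\tau>\max\{1,m-3\sqrt m\}$, then for all large $\beta$ we can apply Proposition \ref{Tube} with $c=\beta/\max\{1,m-3\sqrt m\}$. It remains to choose $q$ and $\lambda$. Note that $m-3\sqrt m<1$ for $m\le10$, and $m-3\sqrt m>1$ for $m\ge11$.

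For $m=5$ take $q=3$ and $\lambda=1.3802\ldots$, which gives $\tau=2(1-\lambda/3)>1$. For $6\le m\le10$ take $q=3$ and $\lambda=\lambda(k,1)$, which gives $\tau>(m-3)/3\ge1$. For $m\ge11$ take $q=\lceil\sqrt{2m}\,\rceil$ and $\lambda=\lambda(k,1)$. Then
$$
\tau>(m-q)\Big(1-\frac2q\Big)>m-2\sqrt{2m}+1>m-3\sqrt m .
$$
This completes the proof. \qed

\end{document}
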